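\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\kt}{\widetilde{\kappa}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{Kontsevich cycles and the simplex on the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Igusa and Mondello that the
dual Kontsevich cycles $[W_\lambda^\ast]$ are polynomials in the
adjusted Miller-Morita-Mumford classes, with the leading coefficient
predicted by Arbarello and Cornalba. We represent these classes by
explicit forms having one summand for each vertex of a ribbon graph,
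and then we exponentiate. The same forms give all of the coefficients
in a closed formula.
\end{abstract}

\maketitle

\section*{Introduction}

This paper compares two families of classes in the rational
cohomology of the mapping class group $M_g^s$ of a surface of genus
$g$ with $s\geq1$ punctures. The first consists of the adjusted
Miller-Morita-Mumford (MMM) classes $\kt_k$. The second consists of
the dual Kontsevich cycles $W_\lambda^\ast$. For a partition
$\lambda=(\lambda_1,\cdots,\lambda_r)$, this cochain detects the
ribbon graphs whose nontrivalent vertices have valences
$2\lambda_1+3,\cdots,2\lambda_r+3$.

We write $\kt_\lambda=\prod\kt_{\lambda_i}$, and we use the same
notation for monomials in other variables. Let $\Sym(\lambda)$ be the
product of the factorials of the multiplicities of the parts of
$\lambda$, and let
\[
    a_k=(-1)^{k+1}\frac{(2k+2)!}{(k+1)!}=(-2)^{k+1}(2k+1)!!.
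\]

\begin{thm}[Igusa, Mondello]\label{thm:main}
There are rational numbers $a_\lambda^\mu$, independent of $g$ and
$s$, such that
\[
    [W_\lambda^\ast]=\sum_\mu a_\lambda^\mu\,\kt_\mu
    \quad\text{in }H^\ast(M_g^s;\QQ)
\]
whenever $s\geq1$ and $2-2g-s<0$. The sum is over the partitions $\mu$
of which $\lambda$ is a refinement, and
$a_\lambda^\lambda=a_{\lambda_1}\cdots a_{\lambda_r}/\Sym(\lambda)$.
\end{thm}

The question goes back to Witten and Kontsevich \cite{K1}. Penner
\cite{P2} treated $\lambda=(1)$, and Arbarello and Cornalba \cite{AC}
conjectured the leading coefficient. We know of two earlier proofs.
Igusa \cite{I1}, \cite{I2} identifies a simplicial cocycle with
$\kt_k$ by Morse theory, evaluates it on a triangulated associahedron,
and then follows its cup products through chains of edge collapses.
Mondello \cite{Mon} shrinks holes in Kontsevich's compactification
and pushes forward products of $\psi$ classes. He also obtains
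information at the boundary of moduli space, which we do not consider.

Our proof is as follows. A ribbon graph is dual to a decomposition of
the surface into ideal polygons, and its cell is a product of
associahedra, one for each polygon. We write down a form $\eta_k$
representing $\kt_k$ which is a sum of one term from each factor. The
integral of $\exp(\sum t_k\eta_k)$ over the cell is therefore a
product over the polygons. This says that it is a generating function
for the $W_\lambda^\ast$.

Two observations make this possible. The first is that the simplex
spanned by the cusps of the universal cover gives a resolution of the
trivial $M_g^s$-module. Because of this, \emph{any} equivariant family
of fundamental cycles in the simplex computes $\kt_k$, and we are free
to choose a family built polygon by polygon. The second is that the
associahedron of a polygon then sweeps out the simplex on its vertices
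exactly once. This gives the leading coefficient with no enumeration.

One more use of Stokes' theorem gives all the other coefficients.

\begin{thm}\label{thm:formula}
Define polynomials $t_k$ in the variables $x_1,x_2,\cdots$ by
\[
    \exp\Big(\sum_{k\geq1}t_ku^k\Big)=
    \sum_\lambda(-1)^{n+r}\frac{(2n+r+1)!}{(n+1)!\,\Sym(\lambda)}
    \,x_\lambda u^n,
\]
where $\lambda$ runs over all partitions, $n$ is the sum of its parts
and $r$ is their number. Then
\[
    \sum_\lambda x_\lambda[W_\lambda^\ast]
    =\exp\Big(\sum_{k\geq1}t_k\kt_k\Big).
\]
\end{thm}

Recursive descriptions of these coefficients are due to Igusa and
Kleber \cite{IK} and to Mondello \cite{Mon}. We have not seen the
generating function stated in this form.

Several ingredients are borrowed. The Euler form in Lemma
\ref{lem:euler} is Kontsevich's \cite{K1}. Its powers were expressed
through signs of cyclic orders by Igusa \cite{I1}; see also \cite{MS}.
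Mondello already found the number $|a_k|^{-1}$ as the integral of a
power of this form over a simplex. Our product formula is a generating
function version of the sum of products rule in \cite{I2}, and the
final triangular inversion is the one used there. A related
multiplicative property of Kontsevich's partition functions is proved
in \cite{AT}. No result about $\kt_k$ or $W_\lambda^\ast$ from these
papers is used in our proofs.

The contents are as follows. Section 1 recalls the cell complex on
which the $W_\lambda^\ast$ are defined. Section 2 describes the MMM
classes in terms of cusps. Section 3 constructs the forms $\eta_k$ and
proves Theorem \ref{thm:main}. Section 4 is needed only for Theorem
\ref{thm:formula}.

\section{Kontsevich cycles}

\begin{enumerate}
    \item The cell complex $X$.
    \item Orientations.
    \item The cochains $W_\lambda^\ast$.
\end{enumerate}

The material in this section is standard. Throughout, $\Sigma$ is a
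closed oriented surface of genus $g$, and $S$ is the complement of
$s\geq1$ points, with $\chi=2-2g-s<0$. The group $M=M_g^s$ is allowed
to permute the punctures.

\subsection{The cell complex $X$}

Let $P$ be a polygon with $n\geq3$ vertices. Let $K_P$ be the space of
functions $\ell$ from the diagonals of $P$ to $[0,1]$ whose support
consists of noncrossing diagonals. It is a union of cubes $[0,1]^F$,
one for each noncrossing set $F$. This is the cubical model \cite{BV}
of the Stasheff associahedron \cite{St}. It is a ball of dimension
$n-3$ whose boundary is the union of the facets
\[
    \{\ell_f=1\}=K_{P'}\times K_{P''},
\]
where the diagonal $f$ cuts $P$ into $P'$ and $P''$.

An \emph{arc system} $\alpha$ is an isotopy class of collections of
disjoint arcs which join punctures and cut $S$ into ideal polygons,
each with at least three sides. Its dual graph is a ribbon graph, with
a vertex of valence $n$ for each $n$-gon. The $M$-orbits of arc
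systems are the isomorphism classes of ribbon graphs of type $(g,s)$.

Let $X$ be the space of functions $\ell$ from isotopy classes of arcs
to $[0,1]$ such that the support of $\ell$ and $\ell^{-1}(1)$ are both
arc systems. It is a cell complex with closed cells
\[
    K_\alpha=\{\ell:\ell=1\text{ on }\alpha\}=\prod_P K_P,
\]
where $P$ runs over the polygons of $\alpha$. Its barycentric
subdivision is the realization of the poset of arc systems.

\begin{thm}[\cite{H}, \cite{P1}]\label{thm:spine}
The space $X$ is contractible and $M$ acts on it with finite
stabilizers.
\end{thm}

So, in characteristic zero, the cellular chains of $X$ are a
projective resolution of the trivial $M$-module, and the invariant
cochains compute the cohomology of $M$.

A \emph{form} on $X$ or on $K_P$ is a compatible family of polynomial
forms on the cubes. Integrating a closed invariant form on $X$ over
the cells gives a class in the cohomology of $M$. By the de Rham
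theorem \cite{Su}, wedge products go to cup products. Here, and for
Teichm\"uller space below, one may avoid orbifolds by passing to a
torsion free subgroup of finite index, since restriction to it is
injective in rational cohomology.

\subsection{Orientations}

We follow Conant and Vogtmann \cite{CV}. An orientation of a ribbon
graph is a word listing its vertices and half-edges, up to even
permutation. The differential $\partial$ of the graph complex is the
sum over all ways of splitting a vertex $v$ into two vertices $v',v''$
joined by a new edge. If the halves of this edge at $v',v''$ are
$f',f''$, then the word $v\cdots$ is replaced by $v'v''f'f''\cdots$.
One has $\partial^2=0$.

Suppose that $v$ is dual to a polygon $P$ with vertices
$c_1,\cdots,c_n$ in counterclockwise order. Let $h_i$ be the half-edge
crossing the side $c_ic_{i+1}$ and put
\[
    [c_1\cdots c_n]=v\,h_1\cdots h_n.
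\]
Moving $c_1$ to the end multiplies this by $(-1)^{n-1}$.

\begin{lem}\label{lem:sign}
Writing $m=j-i+1$ and summing over the diagonals $c_ic_j$ with $i<j$,
we have
\begin{equation}\label{eq:boundary}
    \partial[c_1\cdots c_n]=\sum(-1)^{im}\,
    [c_i\cdots c_j]\,[c_1\cdots c_i\,c_j\cdots c_n].
\end{equation}
\end{lem}

\begin{proof}
The word on the right is
$v'h_i\cdots h_{j-1}f'\,v''h_1\cdots h_{i-1}f''h_j\cdots h_n$. Move
$f''$ left past $i-1$ letters, move the $m-1$ letters
$h_i,\cdots,h_{j-1}$ right past $i+2$ letters, and exchange $f'$ with
$v''$. The result is $v'v''f'f''h_1\cdots h_n$, and
$(i-1)+(m-1)(i+2)+1\equiv im$ modulo $2$.
\end{proof}

We also use $[c_1\cdots c_n]$ to denote an orientation of $K_P$,
defined by induction. For $n=3$ it is a point with positive sign. For
$n>3$ the right side of (\ref{eq:boundary}) is a reduced cycle in
which each facet has coefficient $\pm1$, so it is the boundary of
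exactly one orientation of $K_P$.

The length of the word $[c_1\cdots c_n]$ has the parity of
$\dim K_P$. Hence products of words obey the same commutation and
Leibniz rules as products of oriented cells. This identifies the
cochains on the ribbon graph complex of type $(g,s)$ with the
invariant cellular cochains on $X$. It is the identification used in
\cite{I2}, where each cell is replaced by its barycentric subdivision.

\subsection{The cochains $W_\lambda^\ast$}

If all polygons of $\alpha$ have an odd number of sides, then the
product of their words does not depend on any choice. It is the
\emph{natural orientation} of $K_\alpha$.

\begin{defn}
The \emph{dual Kontsevich cycle} $W_\lambda^\ast$ takes the value $1$
on the naturally oriented cell $K_\alpha$ if the nontriangular
polygons of $\alpha$ have $2\lambda_1+3,\cdots,2\lambda_r+3$ sides. It
vanishes on all other cells.
\end{defn}

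Our proof will show in passing that this is a cocycle.

\section{Miller-Morita-Mumford classes}

\begin{enumerate}
    \item The simplex on the cusps.
    \item Whitney systems.
    \item The adjusted MMM classes.
\end{enumerate}

In this section coefficients are real. This loses nothing, since
$H^\ast(M;\QQ)$ embeds in $H^\ast(M;\RR)$.

\subsection{The simplex on the cusps}

Give $S$ a complete hyperbolic metric of finite area. Let $C$ be the
cyclically ordered set of cusps of its universal cover, and let $\pi$
be the deck group. The lifts of mapping classes form an extension
$\widehat M$ of $M$ by $\pi$, which acts on $C$ preserving the cyclic
order.

Let $\Lambda_q$ be the $q$-th exterior power of the vector space with
basis $C$, and let $\partial$ be the derivation of the exterior
algebra with $\partial c=1$ for all $c\in C$. Then $\Lambda_q$ is the
space of oriented $(q-1)$-chains in the simplex spanned by $C$. Let
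$L_q$ be the $M$-module of $\pi$-coinvariants of $\Lambda_q$.

Cut the cyclic order to get a linear order, and let $\sigma$ be the
linear function which is $1$ on each increasing monomial
$c_1\wedge\cdots\wedge c_q$. Then
\begin{equation}\label{eq:sigma}
    \sigma\partial=\sigma\ \text{ on }\Lambda_{odd},\qquad
    \sigma\partial=0\ \text{ on }\Lambda_{even}.
\end{equation}
For odd $q$ the function $\sigma$ does not depend on the cut. So it
gives an $M$-invariant function on $L_q$.

\begin{lem}\label{lem:resolution}
Let $Z$ be the kernel of $\partial:L_3\to L_2$. Then
\[
    \cdots\xrightarrow{\partial}L_5\xrightarrow{\partial}L_4
    \xrightarrow{\partial}Z\xrightarrow{\sigma/|2\chi|}\RR\to0
\]
is an exact sequence of $M$-modules.
\end{lem}

\begin{proof}
An ideal triangulation of $S$ lifts to a simplicial complex $T$ with
vertex set $C$. It is contractible, being an increasing union of
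triangulated polygons. So the chains of the simplex modulo the chains
of $T$ form an acyclic complex.

This complex is free over $\RR\pi$. Indeed, if an element of $\pi$
preserves a finite set of at least two cusps, then some power of it
fixes two cusps. That power is trivial, and $\pi$ is torsion free.

The complex therefore stays acyclic after taking coinvariants. Thus
$(L_q)_{q\geq1}$ has the homology of $T/\pi=\Sigma$, with $L_q$ in
dimension $q-1$. This homology vanishes above dimension $2$. In
dimension $2$ it is spanned by the sum of the $|2\chi|$ positively
oriented triangles, on each of which $\sigma=1$.
\end{proof}

\subsection{Whitney systems}

Let $\T$ be the Teichm\"uller space of $S$. It is a contractible
manifold on which $M$ acts properly.

\begin{defn}
A \emph{Whitney system} on $X$ or on $\T$ is a sequence of
$M$-equivariant $j$-forms $\Phi^j$ with values in $L_{j+3}$, for
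$j\geq0$, such that
\[
    d\Phi^j=\partial\Phi^{j+1},\qquad \partial\Phi^0=0,\qquad
    \sigma\Phi^0=|2\chi|.
\]
\end{defn}

By (\ref{eq:sigma}), the first equation implies that each
$\sigma\Phi^{2k}$ is closed. In particular, it is enough to check the
last equation at one point.

\begin{lem}\label{lem:unique}
The class $[\sigma\Phi^{2k}]\in H^{2k}(M;\RR)$ is the same for all
Whitney systems on $X$ and on $\T$.
\end{lem}

\begin{proof}
The cellular chains of $X$ and the smooth singular chains of $\T$ are
projective resolutions of $\RR$ over $\RR M$. By Stokes' theorem,
integration of a Whitney system is an equivariant, augmentation
preserving chain map to the resolution in Lemma \ref{lem:resolution}.
Such a map from a projective resolution is unique up to homotopy. Our
class is the pull-back of the fixed cocycle $\sigma:L_{2k+3}\to\RR$.
\end{proof}

Both systems that we need come from the elementary forms of Whitney
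\cite{W}. Let $w=\sum w_c\,c$, where the $w_c$ are a locally finite
family of functions with $\sum w_c=1$. We multiply forms and cusps
separately, with no sign for passing one by the other. Thus
\[
    w(dw)^j=\sum_{c_0,\cdots,c_j}
    w_{c_0}\,dw_{c_1}\wedge\cdots\wedge dw_{c_j}
    \otimes c_0\wedge\cdots\wedge c_j.
\]
Since $\sum w_c=1$ and $\sum dw_c=0$, we have
\begin{equation}\label{eq:whitney}
    \partial w=1,\qquad
    d\big(w(dw)^j\big)=(dw)^{j+1}=\partial\big(w(dw)^{j+1}\big).
\end{equation}

Near a given point, list the cusps which occur in $w$ in
counterclockwise order as $c_1,\cdots,c_n$, with coefficients
$w_1,\cdots,w_n$. Put $\omega=\sum_{i<j}dw_i\wedge dw_j$. By
(\ref{eq:sigma}) and (\ref{eq:whitney}),
\begin{equation}\label{eq:pfaffian}
    \sigma\big(w(dw)^{2m}\big)=\sigma\big((dw)^{2m}\big)
    =(2m)!\sum_{i_1<\cdots<i_{2m}}dw_{i_1}\wedge\cdots\wedge dw_{i_{2m}}
    =\frac{(2m)!}{m!}\,\omega^m.
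\end{equation}
The last step holds because a skew matrix of even size with all
entries above the diagonal equal to $1$ has Pfaffian $1$. The case
$m=1$ shows that $\omega$ does not depend on where the list starts.

\subsection{The adjusted MMM classes}

Let $p:\overline E\to\T$ be the universal family of closed surfaces,
$D\subset\overline E$ the locus of the punctures, and
$E=\overline E-D$. In the $M$-equivariant cohomology of $\overline E$,
let $e$ be the Euler class of the vertical tangent bundle and let
$\delta$ be the class dual to $D$. The \emph{adjusted MMM class} is
\[
    \kt_k=p_\ast(e^{k+1})-p_\ast(e^k\delta)\in H^{2k}(M).
\]
The normal bundle of $D$ is the vertical tangent bundle, so
$(e-\delta)\delta=0$. Therefore
\begin{equation}\label{eq:kappa}
    \kt_k=p_\ast\big((e-\delta)^{k+1}\big).
\end{equation}

The universal cover $\widetilde E$ of $E$ is a bundle of hyperbolic
planes over $\T$, on which $\widehat M$ acts properly. Choose a smooth,
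locally finite, $\widehat M$-equivariant partition of unity
$w=\sum w_c\,c$ on $\widetilde E$ such that $w=c$ on small horoballs
about each cusp $c$. To get one, start with $w=c$ on a disjoint
invariant family of horoballs. Near a point outside them, take the
average of a cusp over the finite stabilizer of the point, and
translate this along the orbit. Then patch with an invariant partition
of unity. The form $\omega$ of this $w$ descends to $E$ and vanishes
near $D$. We extend it by zero to $\overline E$.

\begin{lem}\label{lem:euler}
The form $-\omega$ represents $e-\delta$.
\end{lem}

\begin{proof}
Let $v$ be a vertical unit tangent vector of $\widetilde E$. Let
$\phi_i$ be the counterclockwise angle, in full turns, from $v$ to the
geodesic ray going to $c_i$. Choose local determinations with
$\phi_1<\cdots<\phi_n<\phi_1+1$ and put
\[
    A=\sum_{i<j}w_i\,dw_j-d\Big(\sum_i w_i\phi_i\Big).
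\]
If we move $c_1$ to the end of the list and replace $\phi_1$ by
$\phi_1+1$, then each of the two terms increases by $dw_1$. So $A$ is
a globally defined invariant form on the vertical circle bundle.
Rotating $v$ through an angle subtracts that angle from every
$\phi_i$. Hence $A$ is a connection form with integral $1$ on each
circle, and its Euler form is $-dA=-\omega$.

Where $w=c$, we have $A=-d\phi_c$, so the unit vector field pointing
to the cusp is parallel. Use this field as a frame to extend the
bundle and the connection across $D$. The field has index $1$ at each
puncture, so the extended bundle has Euler class $e-\delta$.
\end{proof}

\begin{thm}\label{thm:any}
Every Whitney system satisfies $[\sigma\Phi^{2k}]=a_k\kt_k$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:unique}, it suffices to prove this for one system on
$\T$. Modulo $\pi$, the forms $w(dw)^j$ with $j\geq1$ descend to $E$
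and vanish near $D$. Integrate them over the fiber:
\[
    \Phi^j=p_\ast\big(w(dw)^{j+2}\big).
\]
By (\ref{eq:whitney}) we have $d\Phi^j=\partial\Phi^{j+1}$ and
$\partial\Phi^0=p_\ast d(w\,dw)=0$. By (\ref{eq:pfaffian}),
\[
    \sigma\Phi^{2k}=a_k\,p_\ast\big((-\omega)^{k+1}\big).
\]
This represents $a_k\kt_k$ by Lemma \ref{lem:euler} and
(\ref{eq:kappa}). For $k=0$ it equals $-2\chi$, so $\Phi$ is a Whitney
system.
\end{proof}

\section{Forms on Stasheff associahedra}

\begin{enumerate}
    \item The forms $\Phi_P$.
    \item The forms $\eta_k$.
    \item Proof of Theorem \ref{thm:main}.
\end{enumerate}

\subsection{The forms $\Phi_P$}

Let $P$ be a polygon with vertices $c_1,\cdots,c_n$. We work in the
exterior algebra on these vertices. The boundary cycle of $P$ is
\[
    \beta_P=c_1\wedge c_2+c_2\wedge c_3+\cdots+c_n\wedge c_1.
\]
It satisfies $\partial\beta_P=0$, and it is additive when $P$ is cut
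along diagonals.

Take a point $\ell$ in a cube $[0,1]^F$ of $K_P$, and let $Q$ be one of
the pieces into which $F$ cuts $P$. Keep each diagonal $f\in F$
independently with probability $\ell_f$, and erase the others. Then
$Q$ lies in one of the resulting pieces. Let $w_Q(\ell)$ be the
expected value of the average of the vertices of that piece. This is a
convex combination of $c_1,\cdots,c_n$ whose coefficients are rational
polynomials in $\ell$. On this cube define
\[
    \Phi_P^j=\sum_Q w_Q(dw_Q)^j\,\beta_Q.
\]

\begin{lem}\label{lem:local}
These formulas define forms on $K_P$ with the following properties.
\begin{enumerate}
    \item[(a)] On each facet $K_{P'}\times K_{P''}$ we have
    $\Phi_P^j=\Phi_{P'}^j+\Phi_{P''}^j$.
    \item[(b)] $d\Phi_P^j=\partial\Phi_P^{j+1}$ and
    $\partial\Phi_P^0=\beta_P$.
\end{enumerate}
\end{lem}

\begin{proof}
On the face $\ell_f=0$ the diagonal $f$ is always erased. So the two
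pieces $Q',Q''$ adjacent to $f$ have
$w_{Q'}=w_{Q''}=w_{Q'\cup Q''}$. Since
$\beta_{Q'}+\beta_{Q''}=\beta_{Q'\cup Q''}$, the formula restricts to
the one for $F-\{f\}$. Thus the forms on the cubes are compatible.

On the face $\ell_f=1$ the diagonal $f$ is always kept. So each $w_Q$
is computed inside whichever of $P',P''$ contains $Q$. This proves
(a). Part (b) follows from (\ref{eq:whitney}).
\end{proof}

\begin{lem}\label{lem:top}
$\displaystyle\int_{[c_1\cdots c_n]}\Phi_P^{n-3}
=c_1\wedge\cdots\wedge c_n$.
\end{lem}

\begin{proof}
For $n=3$ this says
$\frac13(c_1+c_2+c_3)\wedge\beta_P=c_1\wedge c_2\wedge c_3$, which is
clear. For $n>3$ the integral lies in the top exterior power, so it is
$N\,c_1\wedge\cdots\wedge c_n$ for some number $N$. By Stokes' theorem,
\[
    N\,\partial(c_1\wedge\cdots\wedge c_n)
    =\int_{\partial[c_1\cdots c_n]}\Phi_P^{n-4}.
\]
Compare the coefficients of $c_1\wedge c_3\wedge\cdots\wedge c_n$. On
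the left we get $-N$. On the right, by Lemma \ref{lem:local}(a), only
the facet of the diagonal $c_1c_3$ can contribute. It occurs in
(\ref{eq:boundary}) as $-[c_1c_2c_3][c_1c_3\cdots c_n]$, so by
induction it contributes $-1$. Hence $N=1$.
\end{proof}

\begin{eg}
For a quadrilateral, $K_P$ is the interval joining the two
triangulations. The lemma says that the flip sweeps out the
tetrahedron spanned by the four vertices.
\end{eg}

\subsection{The forms $\eta_k$}

Lift each polygon $P$ of an arc system $\alpha$ to the universal
cover, so that its vertices become distinct cusps. Modulo $\pi$, the
form $\Phi_P^j$ does not depend on the lift. Define
\[
    \Phi^j=\sum_P\Phi_P^j\quad\text{on }K_\alpha=\prod_PK_P.
\]
By Lemma \ref{lem:local}(a), these fit together to give an equivariant
form on $X$.

This is a Whitney system. We have $d\Phi^j=\partial\Phi^{j+1}$ by
Lemma \ref{lem:local}(b). Also $\partial\Phi^0=\sum\beta_P=0$ in
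$L_2$, because each arc occurs twice with opposite directions.
Finally, at an ideal triangulation $\Phi^0$ is the sum of the $|2\chi|$
triangles.

Put $\eta_k=\sigma\Phi^{2k}/a_k$ and
$\eta_{k,P}=\sigma\Phi_P^{2k}/a_k$. These are closed forms with
rational coefficients. Theorem \ref{thm:any} and Lemma \ref{lem:top}
give the following.

\begin{cor}\label{cor:eta}
The form $\eta_k$ represents $\kt_k$, and its restriction to
$K_\alpha$ is $\sum_P\eta_{k,P}$. If $P$ has $2k+3$ sides, then
$\eta_{k,P}$ has integral $1/a_k$ over the naturally oriented $K_P$.
\end{cor}

\subsection{Proof of Theorem \ref{thm:main}}

Let $t_1,t_2,\cdots$ be variables, with $t_k$ of weight $k$. Put
\[
    \Omega=\exp\Big(\sum_{k\geq1}t_k\eta_k\Big),\qquad
    \Omega_P=\exp\Big(\sum_{k\geq1}t_k\eta_{k,P}\Big).
\]
If $P$ has an even number of sides, then $K_P$ has odd dimension and
$\Omega_P$ has integral zero. If $P$ has $2k+3$ sides, let
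\[
    x_k(t)=\int_{[c_1\cdots c_{2k+3}]}\Omega_P.
\]
This is a rational polynomial, homogeneous of weight $k$, and its
definition does not involve $g$ or $s$. We have $x_0=1$, and by
Corollary \ref{cor:eta},
\begin{equation}\label{eq:triangular}
    x_k=\frac{t_k}{a_k}+(\text{a polynomial in }t_1,\cdots,t_{k-1})
    \qquad(k\geq1).
\end{equation}

On $K_\alpha$ we have $\Omega=\prod_P\Omega_P$. By Fubini's theorem,
the integral of $\Omega$ over $K_\alpha$ is the product of the
integrals of the $\Omega_P$. In other words, the cellular cocycle
defined by $\Omega$ is exactly $\sum_\lambda x_\lambda(t)W_\lambda^\ast$.

By (\ref{eq:triangular}) we can take $x_1,x_2,\cdots$ as the
independent variables. Then $t_k$ is homogeneous of weight $k$ and
equals $a_kx_k$ plus a polynomial in $x_1,\cdots,x_{k-1}$. Taking
coefficients shows that each $W_\lambda^\ast$ is a cocycle, and
passing to cohomology gives
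\begin{equation}\label{eq:main}
    \sum_\lambda x_\lambda[W_\lambda^\ast]
    =\exp\Big(\sum_{k\geq1}t_k\kt_k\Big)
    =\sum_\mu\frac{t_\mu}{\Sym(\mu)}\,\kt_\mu.
\end{equation}
Let $a_\lambda^\mu$ be the coefficient of $x_\lambda$ in
$t_\mu/\Sym(\mu)$. By homogeneity it vanishes unless $\lambda$ refines
$\mu$. For $\lambda=\mu$ it is $\prod a_{\lambda_i}/\Sym(\lambda)$.
\qed

\begin{cor}
Regarded as classes on all of the groups $M_g^s$ at once, the
$[W_\lambda^\ast]$ form a basis of the polynomial algebra
$\QQ[\kt_1,\kt_2,\cdots]$.
\end{cor}

\begin{proof}
The matrix $(a_\lambda^\mu)$ is triangular with nonzero diagonal. By
Miller \cite{Mi} and Morita \cite{Mor}, the classes $p_\ast(e^{k+1})$,
$k\geq1$, are algebraically independent in the stable cohomology of
the mapping class groups of surfaces with one boundary circle. On
those groups the correction terms $p_\ast(e^k\delta)$ vanish. So the
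$\kt_k$ are algebraically independent.
\end{proof}

\begin{rem}
It follows that the numbers $a_\lambda^\mu$ are unique. They are
therefore the ones in \cite{I2}, where they are defined by inverting
the matrix which expresses the $\kt_\lambda$ in terms of the
$[W_\mu^\ast]$. By Section 1, the theorem may equally be read in the
cohomology of the graph complex.
\end{rem}

\section{Computation of the coefficients}

\begin{enumerate}
    \item A recursion.
    \item Proof of Theorem \ref{thm:formula}.
    \item Examples.
\end{enumerate}

We now determine the change of variables (\ref{eq:triangular}). The
recursion below is similar in spirit to the boundary recursions for
intersection numbers on moduli of disks \cite{PST}. The transform
$\Lap$ which solves it is a formal Laplace transform of the kind
familiar for $\kappa$ classes; see \cite{E}.

\subsection{A recursion}

Let $I_n$ be the integral of $\Omega_P$ over $[c_1\cdots c_n]$. So
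$I_{2r+3}=x_r$, and $I_n=0$ for even $n$. Put
\[
    \Psi[c_1\cdots c_n]=\int_{[c_1\cdots c_n]}
    \Omega_P\wedge\sum_j\Phi_P^j.
\]
Its component $\Psi_q$ in the $q$-th exterior power vanishes unless
$q\geq3$ and $q\equiv n$ modulo $2$. Let
$p_n^q=\sigma\Psi_q[c_1\cdots c_n]$, where $\sigma$ is taken for the
order $c_1<\cdots<c_n$. Since
$\partial\Omega_P/\partial t_k=\eta_{k,P}\wedge\Omega_P$, we have
\begin{equation}\label{eq:derivative}
    a_k\frac{\partial I_n}{\partial t_k}=p_n^{2k+3}\qquad(k\geq1).
\end{equation}

\begin{lem}\label{lem:recursion}
We have $p_n^3=(n-2)I_n$. For $k\geq1$,
\[
    p_n^{2k+3}=\sum_r(2r+1)\,x_r\,p_{n'}^{2k+2},\qquad
    p_n^{2k+2}=\sum_r\frac{2k+1}{n'}\,x_r\,p_{n'}^{2k+1},
\]
where $n'=n-2r-1$ and the sums are over $r\geq0$ with $n'\geq3$.
\end{lem}

\begin{proof}
Apply Stokes' theorem, using Lemma \ref{lem:local} and
(\ref{eq:boundary}). On each facet one polygon contributes a factor
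$\Psi$. The other contributes a factor $I$, which vanishes unless that
polygon has $2r+3$ sides for some $r$. We get
\begin{multline}\label{eq:stokes}
    \partial\Psi[c_1\cdots c_n]=I_n\beta_P
    +\sum_r x_r\sum_{i=1}^{n'-1}(-1)^i\,
    \Psi[c_1\cdots c_i\,c_{i+2r+2}\cdots c_n]\\
    +\sum_r x_r\sum_{i=1}^{2r+2}(-1)^{in'}\,\Psi[c_i\cdots c_{i+n'-1}].
\end{multline}
Each polygon in these sums has $n'$ vertices. Both sides of each
equation in the lemma vanish when $n$ has the wrong parity, so there
are two cases.

\underline{Case 1}. Suppose that $n$ is odd. Apply $\sigma$ to
(\ref{eq:stokes}) and use (\ref{eq:sigma}). In exterior degree $2$ we
get $p_n^3=I_n\,\sigma\beta_P=(n-2)I_n$. In degree $2k+2$, each $\Psi$
on the right gives $p_{n'}^{2k+2}$. As $n'$ is even, the signs in the
two inner sums add up to $-1$ and $2r+2$. This proves the first
recursion.

\underline{Case 2}. Suppose that $n$ is even. Let $\tau$ be the linear
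function which agrees with $\sigma$ on monomials containing $c_1$ and
vanishes on the others. In even exterior degree we have
$\tau\partial=-\tau$. We claim that, for any $m$-gon with first vertex
$c_1$,
\[
    \tau\Psi_q[c_1\cdots c_m]=
    \begin{cases}
    \frac qm\,p_m^q&\text{if $m$ and $q$ are odd,}\\
    p_m^q&\text{if $m$ and $q$ are even.}
    \end{cases}
\]
In the odd case, $\Psi$ and $\sigma$ are both invariant under
rotation, and each monomial contains $q$ of the $m$ vertices. In the
even case, moving $c_1$ to the end changes $\Psi$ to $-\Psi$ and
$\sigma$ to $\sigma-2\tau$, but it does not change $p_m^q$. So
$p_m^q=-(\sigma-2\tau)\Psi_q=-p_m^q+2\tau\Psi_q$. This proves the
claim.

Now apply $\tau$ to (\ref{eq:stokes}) in degree $2k+1$. The left side
gives $-p_n^{2k+2}$. The first inner sum has an even number of equal
terms with alternating signs, so it vanishes. In the second, only the
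polygon with $i=1$ contains $c_1$, and it gives
$-\frac{2k+1}{n'}p_{n'}^{2k+1}$. This proves the second recursion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}

Consider the formal power series
\[
    y=z+x_1z^3+x_2z^5+\cdots,\qquad
    F_k=\sum_n p_n^{2k+3}\,\frac{z^n}{n}.
\]
With a prime denoting $d/dz$, Lemma \ref{lem:recursion} says that
$F_0'=z^2y'$ and $F_k'=(2k+1)F_{k-1}\,yy'$. Take $y$ as the variable in
place of $z$, and put $G_k=dF_k/dy$. Then
\begin{equation}\label{eq:G}
    G_0=z^2,\qquad G_k=(2k+1)\,y\int_0^yG_{k-1}\,dy.
\end{equation}
Since $\sum I_nz^n=z^2y$, equation (\ref{eq:derivative}) says that
$a_kz\,\partial y/\partial t_k=G_k\,y'$ at fixed $z$. At fixed $y$ this
becomes
\begin{equation}\label{eq:flow}
    \frac{\partial(z^2)}{\partial t_k}=-\frac2{a_k}\,G_k.
\end{equation}

Let $\Lap$ be the linear map on even power series in $y$ without
constant term which sends $y^{2n+2}$ to $(2n+1)!!\,(-2u)^n$. It turns
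the operator $f\mapsto y\int_0^yf\,dy$ into multiplication by $-2u$.
So (\ref{eq:G}) gives
\[
    \Lap G_k=(2k+1)!!\,(-2u)^k\,\Lap(z^2)=-\frac{a_k}2\,u^k\Lap(z^2),
\]
and (\ref{eq:flow}) becomes
$\partial\Lap(z^2)/\partial t_k=u^k\Lap(z^2)$. When all $t_k$ are zero,
we have $z=y$ and $\Lap(z^2)=1$. Hence
\[
    \Lap(z^2)=\exp\Big(\sum_{k\geq1}t_ku^k\Big).
\]

By Lagrange inversion, the coefficient of $y^{2n+2}$ in $z^2$ is
$1/(n+1)$ times the coefficient of $z^{2n}$ in
$(1+x_1z^2+x_2z^4+\cdots)^{-2n-2}$. This is
\[
    \frac1{n+1}\sum_\lambda
    (-1)^r\frac{(2n+r+1)!}{(2n+1)!\,\Sym(\lambda)}\,x_\lambda,
\]
where $\lambda$ runs over the partitions of $n$ and $r$ is the number
of parts. Multiplying by $(2n+1)!!\,(-2)^n=(-1)^n(2n+1)!/n!$ gives the
coefficient of $u^n$ stated in the theorem. So the $t_k$ of Theorem
\ref{thm:formula} are the $t_k$ of (\ref{eq:main}). \qed

\subsection{Examples}

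A partition $(n)$ with one part contributes $a_nx_nu^n$ to the series
in Theorem \ref{thm:formula}. A partition $(n,k)$ with two parts
contributes $-(2n+2k+3)a_{n+k}x_nx_ku^{n+k}/\Sym(n,k)$. Taking the
logarithm gives the following.

\begin{cor}
For $n,k\geq1$ we have $[W_n^\ast]=a_n\kt_n$ and
\[
    \Sym(n,k)\,[W_{n,k}^\ast]=a_na_k(\kt_n\kt_k-\kt_{n+k})
    -(2n+2k+3)\,a_{n+k}\,\kt_{n+k}.
\]
\end{cor}

The case $k=1$ is the calculation at the end of \cite{I2}. The general
case was conjectured there and proved in \cite{IK} and \cite{Mon}.

\begin{eg}
Set $x_1=x$ and $x_k=0$ for $k>1$. The series is
\[
    1+12xu+420x^2u^2+25200x^3u^3+\cdots,
\]
so $t_1=12x$, $t_2=348x^2$ and $t_3=20736x^3$. Therefore
\begin{align*}
    [W_{1,1}^\ast]&=72\,\kt_1^2+348\,\kt_2,\\
    [W_{1,1,1}^\ast]&=288\,\kt_1^3+4176\,\kt_1\kt_2+20736\,\kt_3.
\end{align*}
These are the values in \cite{I2} and \cite{IK}. They also agree with
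\cite{AC}, whose class $\kappa_k$ is $(-1)^{k+1}\kt_k$.
\end{eg}

\end{document}
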